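\documentclass[11pt]{article}

\usepackage{fullpage, amsmath, amsthm, amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\olindisc}{olindisc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wval}{wval}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}

\newtheorem{innercustomthm}{Restatement of Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\title{Constructive Linear Discrepancy Minimization in Every Norm\\ with Constant Factor Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
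\maketitle

\begin{abstract}
In linear discrepancy problems, the input is an $m \times n$ matrix $A$, a norm on $\R^m$ and a vector $y \in \R^n$. The task is to round $y$ to a nearby integer vector $z$ while keeping $\|A(z-y)\|$ small. The algorithms of Bansal [FOCS'10], Larsen [2017] and Dadush et al.\ [FOCS'18] come within logarithmic factors of the hereditary discrepancy of $A$. The sharpest existence proofs, due to Banaszczyk and recently to Guo, Fang and Lu, avoid such factors through a recursion that takes exponential time to evaluate. Efficient substitutes for this recursion are known for Gaussian bounds and for particular norms such as $\ell_\infty$.

We give a single rounding algorithm that matches the recursion for every matrix and every norm. It runs in time $m \cdot n^{O(\lg n)}$ and accesses the norm only through an oracle. Up to a constant factor and a small additive term, its error is at most that of the best \emph{online} rounding procedure for $A$, even one with unbounded running time. As a consequence, we attain the vector balancing bound of Guo, Fang and Lu in every norm, up to a constant factor, with all coefficients in $\{\pm 1,\pm 3\}$. For any fixed $\delta>0$, we also attain it with all coefficients having absolute value in $[1-\delta,1]$. We do not obtain coefficients that are exactly $\pm 1$. The main ingredient is a structural result: every rounding strategy can be replaced, at almost no loss, by polynomials of logarithmic degree.
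\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $A$ be an $m \times n$ real matrix with columns $a_1,\dots,a_n$ and let $\|\cdot\|$ be a norm on $\R^m$. The \emph{discrepancy} of $A$ is $\disc(A) := \min_{x \in \{-1,+1\}^n} \|Ax\|$. The \emph{hereditary discrepancy} is the largest discrepancy of a matrix formed by a subset of the columns. Taking $A$ to be the incidence matrix of a set system, and the norm to be $\ell_\infty$ or $\ell_2$, gives the classic notions of combinatorial discrepancy.

Many applications of discrepancy go through the closely related \emph{linear discrepancy} problem of Lov\'asz et al.~\cite{lovasz}. Here we are also given $y \in \R^n$, and we want an integer vector $z$ near $y$ such that the \emph{error} $\|A(z-y)\|$ is small. We say that the rounding has \emph{range} $W$ if $|z_t-y_t| \leq W$ for all $t$. When $y=(1/2,\dots,1/2)$, the vector $x=2(z-y)$ has odd coordinates, and range $1/2$ corresponds to colorings.

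\paragraph{Constructive Discrepancy Minimization.}
It is NP-hard to approximate the discrepancy itself~\cite{charikar}, so algorithms for general matrices are measured against more robust benchmarks. Bansal~\cite{bansal} showed how to get within a logarithmic factor of the hereditary $\ell_\infty$-discrepancy. Larsen~\cite{larsen} gave a simple eigenvector based algorithm that gets within $O(\sqrt{\lg n})$ of the hereditary $\ell_2$-discrepancy. Dadush et al.~\cite{anynorm} obtained a logarithmic factor for every norm. All three algorithms color the columns in about $\lg n$ phases and pay for each phase.

The best existential results do not use phases. Banaszczyk~\cite{banas} instead transforms the unit ball of the norm once for each column, and proves that the final body still contains the origin. In September 2026, Guo, Fang and Lu~\cite{gfl} found a new invariant for the same transform and used it to prove the Koml\'os conjecture. Neither proof is efficient, because a query to the transformed body requires several queries to the body before it.

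So far, efficient algorithms have been designed for one consequence of the transform at a time. The Gram--Schmidt walk~\cite{gswalk} recovers Banaszczyk's Gaussian bound. A spectral algorithm of Guo, Fang and Lu~\cite{gflalgo}, improved by Akbas and Sra~\cite{akbas}, recovers the Koml\'os bound in $\ell_\infty$. For general norms, Smirnov and Vershynin~\cite{smirnov} give an algorithm that is allowed to discard some of the columns. We are not aware of any previous subexponential time algorithm that rounds \emph{all} coordinates and attains the bound of Guo, Fang and Lu in a general norm, even if any constant range is permitted.

\paragraph{Our Results Overview.}
We make the transform itself algorithmic, independently of the invariant used to analyse it. The price is quasi-polynomial time and a slightly larger range.

We view the transform as a game. In round $t$, a player shifts coordinate $t$ by a bounded amount, and the coordinate is then perturbed by $\pm 1$. Finding the best strategy is a convex problem, but it has about $2^n$ variables. Our key observation is that convexity allows us to smooth any strategy with the noise operator. The smoothed strategy is extremely close to a polynomial of degree $O(\lg n)$ on random perturbations. Randomized rounding produces perturbations that are no worse than random ones. It therefore suffices to optimize over low degree polynomials.

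We also prove that the value of the game is a lower bound, up to a factor $4$, on the error of every online rounding procedure. Our algorithm thus has a guarantee for each individual matrix, like those in~\cite{bansal,larsen,anynorm}. The benchmark is different, and the loss is a constant.

\paragraph{Previous Bounds for General Norms.}
The first general result that avoids phases is the following.

\begin{theorem}[Banaszczyk~\cite{banas}]
\label{thm:banas}
If $\|a_t\|_2 \leq 1/5$ for all $t$ and $K \subset \R^m$ is a convex body of standard Gaussian measure at least $1/2$, then $Ax \in K$ for some $x \in \{-1,+1\}^n$.
\end{theorem}

Guo, Fang and Lu replace the Gaussian by any distribution that changes little when shifted along the columns. Write $\dtv$ for total variation distance.

\begin{definition}
Let $\tau(A)$ be the infimum of all $R$ for which there is a random vector $X \in \R^m$ with a density, such that $\E X=0$, $\|X\| \leq R$ almost surely, and $\dtv(X,X+sa_t) \leq |s|$ for all $t$ and all $s \in \R$.
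\end{definition}

\begin{theorem}[Guo, Fang and Lu~\cite{gfl}; see also Karingula and Lovett~\cite{kl}]
\label{thm:gfl}
For every matrix and every norm, $\disc(A) = O(\tau(A))$.
\end{theorem}

For columns of Euclidean length at most $1$ and the $\ell_\infty$ norm, Theorem~\ref{thm:banas} gives $O(\sqrt{\lg m})$, whereas $\tau(A)=O(1)$.

\paragraph{Our Results.}
Throughout, $n \geq 2$ and $\Lambda := \max_t \|a_t\| > 0$. Our algorithms are randomized, use unit cost real arithmetic, and have an oracle returning the value and a subgradient of the norm at any point.

\begin{definition}
A \emph{strategy with control $U$} is a sequence of functions $u_t : \{-1,+1\}^{t-1} \to [-U,U]$ for $t=1,\dots,n$. For $\xi \in \{-1,+1\}^n$, let $u(\xi)$ be the vector with coordinates $u_t(\xi_1,\dots,\xi_{t-1})$. With $\xi$ uniform and $u$ ranging over the strategies with control $U$, define
$$
\val_U(A) := \min_u \E_\xi \|A(u(\xi)+\xi)\|, \qquad \wval_U(A) := \min_u \max_\xi \|A(u(\xi)+\xi)\|.
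$$
\end{definition}

Clearly $\val_U(A) \leq \wval_U(A)$, and both are non-increasing in $U$. Banaszczyk's transform of a convex set $K$ along a vector $a$ can be written as
$$
K * a = \{ p : \text{there is a } u \in [-2,2] \text{ with } p+(u-1)a \in K \text{ and } p+(u+1)a \in K\}.
$$
Let $K$ be the ball of radius $R$ in our norm. By backward induction, $0 \in (\cdots(K * a_n)\cdots) * a_1$ if and only if $\wval_2(A) \leq R$. Any bound proved by iterating the transform is hence a bound on $\val_2(A)$.

A rounding procedure is \emph{online} if it knows $A$ in advance, receives $y_1,\dots,y_n$ one at a time, and outputs $z_t$ before seeing $y_{t+1}$. Babai's nearest plane algorithm~\cite{babai} and its randomized version by Klein~\cite{klein} are of this form. This differs from the model in which the columns arrive online. Our main result is the following.

\begin{theorem}
\label{thm:algo}
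Given $A$, $U \geq 1$ and $\eps \in (0,1]$, there is an online algorithm running in $m \cdot n^{O(\eps^{-1}\lg(nU))}$ time that rounds any $y \in \R^n$ to a vector $z \in \Z^n$ with
$$
\E\|A(z-y)\| \leq (1+\eps)\val_U(A) + \Lambda/n .
$$
With $M=(1+\eps)U$, it always holds that $\lfloor y_t-M \rfloor \leq z_t \leq \lceil y_t+M \rceil$ for all $t$.
\end{theorem}

The algorithm is not given a strategy, a distribution or any other certificate. Next we show that no online procedure does much better. Let the \emph{online linear discrepancy} $\olindisc_W(A)$ be the infimum of $\sup_y \E\|A(z-y)\|$ over all randomized online procedures of range $W$, with no limit on their running time.

\begin{theorem}
\label{thm:lower}
For every matrix, every norm and every $W \geq 1/2$, we have $\olindisc_W(A) \geq \frac14 \val_{4W-1}(A)$.
\end{theorem}

Using Theorem~\ref{thm:algo} with $U=4W-1$, we immediately get:

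\begin{corollary}
\label{cor:online}
For $W \geq 1/2$ and $\eps \in (0,1]$, there is an online algorithm of range $4(1+\eps)W$ that runs in $m \cdot n^{O(\eps^{-1}\lg(2nW))}$ time and has expected error at most $4(1+\eps)\olindisc_W(A)+\Lambda/n$.
\end{corollary}

To get close to colorings we need strategies with control close to $1$. We obtain them by adapting the proof of Karingula and Lovett~\cite{kl}.

\begin{theorem}
\label{thm:strategy}
Let $0<\Delta<1$ and $U=(1+\Delta)/(1-\Delta)$. For every matrix and every norm,
$$
\wval_U(A) \leq \frac{4\tau(A)}{\Delta(1-\Delta)}.
$$
\end{theorem}

This leads to two constructive versions of Theorem~\ref{thm:gfl}.

\begin{corollary}
\label{cor:odd}
There is an $m \cdot n^{O(\lg n)}$ time algorithm that, for any matrix and any norm, computes $x \in \{-3,-1,+1,+3\}^n$ with $\E\|Ax\| \leq 64\,\tau(A)$.
\end{corollary}

\begin{theorem}
\label{thm:near}
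For $\delta \in (0,1]$, there is an $m \cdot n^{O(\delta^{-1}\lg(n/\delta))}$ time algorithm that, for any matrix and any norm, computes $x \in \R^n$ with $1-\delta \leq |x_t| \leq 1$ for every $t$ and $\E\|Ax\| \leq 42\,\tau(A)/\delta^3$.
\end{theorem}

In contrast to a partial coloring, no coordinate is exempt in either result. For comparison, Guillen and Kobzar~\cite{complex} relax signs to complex numbers of modulus one in the $\ell_\infty$ case. As a concrete application, Lemma~\ref{lem:product} shows that $\tau(A) \leq 6$ when the columns have Euclidean length at most $1$ and the unit ball is a product of any number of symmetric convex bodies, each of Gaussian measure at least $1/2$. This setting contains both the symmetric case of Theorem~\ref{thm:banas} and the Koml\'os problem.

We fall short of a fully constructive Theorem~\ref{thm:gfl} in two respects: the running time is not polynomial, and the coefficients are not exactly $\pm 1$. Our rounding would produce exact signs if the control were below $1/2$, but the strategies of Theorem~\ref{thm:strategy} have control above $1$. We leave both questions open.

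Approximating a noise-smoothed function by a low degree polynomial is a standard tool in learning theory, see e.g.~\cite{kkms,odonnell}. Restricting decisions to polynomials is a known approach to multistage stochastic programming~\cite{bampou}. What we add is that logarithmic degree provably suffices for rounding, for every matrix and norm.

\section{Bounds on the Value of a Strategy}
\label{sec:bounds}
This section contains two constructions of good strategies. The first starts from an online rounding procedure and the second from a distribution that is stable under shifts. In both, we describe a process that sees $\xi_1,\xi_2,\dots$ one at a time and also uses private randomness. We then average over the private randomness. We write $\xi_{<t}$ for $(\xi_1,\dots,\xi_{t-1})$.

\subsection{Online Linear Discrepancy}

\begin{customthm}{\ref{thm:lower}}
For every matrix, every norm and every $W \geq 1/2$, we have $\olindisc_W(A) \geq \frac14 \val_{4W-1}(A)$.
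\end{customthm}

\begin{proof}
Take an online procedure of range $W$ whose expected error is at most $R$ on every input. By fixing its random choices, we get a deterministic procedure whose expected error is at most $R$ when $y$ is uniform in $\{0,1/2\}^n$.

Put $x=z-y$. Given $y_{<t}$, there are two possible values of $x_t$, one in $\Z$ and one in $\Z+1/2$. Write them as $c_t \pm d_t$, where $c_t$ and $d_t$ are functions of $y_{<t}$ and $d_t \geq 1/4$. Both values lie in $[-W,W]$, so $|c_t| \leq W-1/4$.

Let $\xi$ be uniform in $\{-1,+1\}^n$ and generate $y$ as follows. In step $t$, use fresh randomness to choose the value of $y_t$ that leads to $c_t+d_t$ with probability $\frac12+\frac{\xi_t}{8d_t}$, and choose the other value otherwise. Since $\xi_t$ is independent of $y_{<t}$, the vector $y$ is uniform. Since $y_{<t}$ is determined by $\xi_{<t}$ and the private randomness,
$$
\E[x_t \mid \xi] = \E[c_t \mid \xi_{<t}] + \xi_t/4 .
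$$
Thus $u_t := 4\E[c_t \mid \xi_{<t}]$ is a strategy with control $4W-1$, and $u(\xi)+\xi = 4\E[x \mid \xi]$. Jensen's inequality gives $\val_{4W-1}(A) \leq 4\E\|Ax\| \leq 4R$.
\end{proof}

\subsection{Shift-Stable Distributions}

\begin{customthm}{\ref{thm:strategy}}
Let $0<\Delta<1$ and $U=(1+\Delta)/(1-\Delta)$. For every matrix and every norm, $\wval_U(A) \leq 4\tau(A)/(\Delta(1-\Delta))$.
\end{customthm}

If $X$ is as in the definition of $\tau(A)$, then $X'=(2/\Delta)X$ satisfies $\dtv(X',X'+2a_t) \leq \Delta$. Theorem~\ref{thm:strategy} therefore follows by applying the next lemma to $X'$. The splitting operator in the proof and its monotonicity are due to Karingula and Lovett~\cite{kl}. We only rearrange their argument to produce a strategy. Ercan~\cite{ercan} proves related results in the language of convex order.

\begin{lemma}
\label{lem:split}
Let $X$ have a density, mean zero and $\|X\| \leq R$ almost surely. If $\dtv(X,X+2a_t) \leq \Delta<1$ for all $t$, then $\wval_U(A) \leq 2R/(1-\Delta)$ for $U=(1+\Delta)/(1-\Delta)$.
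\end{lemma}

\begin{proof}
Let $f_n$ be the density of $X$. For $t=n,\dots,1$, define $f_{t-1}$ on $\R^m \times \{0,1\}^{n-t+1}$ by
\begin{align*}
f_{t-1}(v,0,b) &= \tfrac12 \max\{f_t(v+a_t,b),\, f_t(v-a_t,b)\},\\
f_{t-1}(v,1,b) &= \tfrac12 \min\{f_t(v+a_t,b),\, f_t(v-a_t,b)\},
\end{align*}
where $b=(b_{t+1},\dots,b_n)$. On non-negative functions, the operator taking $f_t$ to $f_{t-1}$ preserves total mass, preserves pointwise inequalities, and commutes with translations of $v$.

Call the total mass of $\min\{f(v,b),f(v+w,b)\}$ the \emph{overlap} of $f$ at $w$. The image of this minimum under the operator has the same mass, and it lies below both the image of $f$ and its translate. Hence the operator never decreases an overlap. In particular, $f_t$ has overlap at least $1-\Delta$ at $2a_t$. The mass $\pi_t$ that $f_{t-1}$ gives to $\{b_t=1\}$ is half of this overlap, so $\pi_t \geq \pi := (1-\Delta)/2$.

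Draw $(Y_0,b_1,\dots,b_n)$ from $f_0$, and independently draw a uniform $\xi \in \{-1,+1\}^n$. For $t=1,\dots,n$, put $Y_t=Y_{t-1}+s_ta_t$, where the sign $s_t$ is chosen as follows using fresh randomness. Let $P_\pm = f_t(Y_{t-1} \pm a_t,b_{t+1},\dots,b_n)$.
\begin{itemize}
\item If $b_t=1$, then with probability $\pi/\pi_t$ we call step $t$ \emph{free} and let $s_t=\xi_t$. Otherwise $s_t$ is a new uniform sign.
\item If $b_t=0$, then $s_t=\pm 1$ with probability $\big(P_\pm-\frac12\min\{P_+,P_-\}\big)/\max\{P_+,P_-\}$. These two probabilities sum to $1$.
\end{itemize}

We claim that $(Y_t,b_{t+1},\dots,b_n)$ has density $f_t$. Assume that this holds for $t-1$. Summing over the two values of $b_t$, the joint density of $(Y_{t-1},b_{t+1},\dots,b_n)$ and the event $s_t=\pm 1$ is
$$
\tfrac14\min\{P_+,P_-\} + \tfrac12\big(P_\pm-\tfrac12\min\{P_+,P_-\}\big) = \tfrac12 P_\pm .
$$
Each sign thus contributes $f_t/2$ to the density of $(Y_t,b_{t+1},\dots,b_n)$, which proves the claim. The same formula shows that $\E s_t=0$. Hence $Y_n$ is distributed as $X$, and $\E Y_0=\E Y_n=0$.

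The event that step $t$ is free has probability $\pi$ and is independent of $\xi$. The random variable $s_t \cdot \mathbf{1}[t \text{ is not free}]$ is determined by $\xi_{<t}$ and the private randomness. Therefore
$$
\E[s_t \mid \xi] = \pi\big(\xi_t+u_t(\xi_{<t})\big)
$$
for a function $u_t$ with $|u_t| \leq (1-\pi)/\pi=U$. As $Y_0$ is independent of $\xi$, we get $\pi A(u(\xi)+\xi)=\E[Y_n \mid \xi]$. Every value of $\xi$ has positive probability, so the right hand side has norm at most $R$ for every $\xi$.
\end{proof}

We will also use that
\begin{equation}
\label{eq:lambda}
\Lambda \leq 2\tau(A).
\end{equation}
To see this, let $X$ and $R$ be as in the definition of $\tau(A)$. For $0<s<1$ we have $\dtv(X,X+sa_t)<1$, so the balls of radius $R$ around $0$ and $sa_t$ intersect.

Finally we verify the example from Section~\ref{sec:intro}. The calculation is the one used for the cube in~\cite{smirnov,gfl,kl}.

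\begin{lemma}
\label{lem:product}
Let the unit ball of the norm be $K_1 \times \cdots \times K_r$, where each $K_i$ is a symmetric convex body of standard Gaussian measure at least $1/2$. If $\|a_t\|_2 \leq 1$ for all $t$, then $\tau(A) \leq 6$.
\end{lemma}

\begin{proof}
A symmetric slab of half-width $2/3$ has Gaussian measure less than $1/2$, so $K_i$ contains the Euclidean ball of radius $2/3$. The function $\chi_i(v)=\max\{0,1-\dist(v,K_i)\}$, with Euclidean distance, is therefore supported in $\frac52K_i$.

Let $g_i$ be the Gaussian density and put $\psi_i=\chi_i\sqrt{g_i/Z_i}$, where $Z_i=\int\chi_i^2g_i \geq 1/2$. Since $\chi_i$ is $1$-Lipschitz and $\|\partial_w\sqrt{g_i}\|_{L^2}=\|w\|_2/2$, we have $\|\partial_w\psi_i\|_{L^2} \leq \frac{3}{\sqrt2}\|w\|_2$ for every direction $w$. The same bound holds for the product $\psi=\prod_i\psi_i$, because $\int\psi_i\,\partial_w\psi_i=0$ by symmetry and so all cross terms vanish.

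Let $X$ have density $\psi^2$. It has mean zero and $\|X\| \leq 5/2$. By Cauchy--Schwarz,
$$
\dtv(X,X+sa_t) \leq \|\psi(\cdot+sa_t)-\psi\|_{L^2} \leq \tfrac{3}{\sqrt2}|s| .
$$
Scaling $X$ by $3/\sqrt2$ gives $\tau(A) \leq \frac52\cdot\frac{3}{\sqrt2}<6$.
\end{proof}

\section{Rounding with Low Degree Polynomials}
\label{sec:algo}
We now turn to the algorithm, with the aim of proving:

\begin{customthm}{\ref{thm:algo}}
Given $A$, $U \geq 1$ and $\eps \in (0,1]$, there is an online algorithm running in $m \cdot n^{O(\eps^{-1}\lg(nU))}$ time that rounds any $y \in \R^n$ to a vector $z \in \Z^n$ with $\E\|A(z-y)\| \leq (1+\eps)\val_U(A) + \Lambda/n$. With $M=(1+\eps)U$, it always holds that $\lfloor y_t-M \rfloor \leq z_t \leq \lceil y_t+M \rceil$ for all $t$.
\end{customthm}

The algorithm has two parts. The procedure \textbf{Plan} looks only at $A$ and computes $n$ polynomials. The procedure \textbf{Round} then uses them to fix the coordinates one by one. Section~\ref{sec:near} needs the same procedures for a different kind of perturbation, so we describe them in slightly greater generality.

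\begin{definition}
A \emph{template} consists of a set $\Omega$ with $|\Omega| \leq 3$, a distribution $q$ on $\Omega$ with full support, a number $M \geq 1$, and a function
$$
h(c,\omega)=\alpha(\omega)c+\beta(\omega) \qquad (c \in \R,\ \omega \in \Omega)
$$
with $\E_q\alpha=1$ and $\E_q\beta=0$. A \emph{policy} is a sequence of functions $c_t:\Omega^{t-1} \to [-M,M]$. Its \emph{outcome} on $\omega \in \Omega^n$ is the vector $x(\omega)$ with $x_t(\omega)=h(c_t(\omega_{<t}),\omega_t)$. We let $\opt$ denote the minimum over all policies of $\E\|Ax(\omega)\|$, where $\omega \sim q^n$.
\end{definition}

Fix a template and a number $\rho \in (0,1)$. The \emph{smoothed} version of $h$ is
$$
h_\rho(c,\omega) := \rho h(c,\omega)+(1-\rho)c = \alpha_\rho(\omega)c+\rho\beta(\omega), \qquad \text{where } \alpha_\rho=\rho\alpha+1-\rho .
$$
It has the same mean $c$ as $h$, while its deviations from the mean are scaled by $\rho$. Let $L=\max_\omega|\alpha_\rho(\omega)|$ and note that $L \geq 1$.

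For a sequence $p$ of arbitrary functions $p_t:\Omega^{t-1} \to \R$, put $x^p_t(\omega)=h_\rho(p_t(\omega_{<t}),\omega_t)$ and define the \emph{cost}
$$
F(p) := \E_{\omega \sim q^n}\left[\|Ax^p(\omega)\| + \Lambda L\sum_{t=1}^n \dist\big(p_t(\omega_{<t}),[-M,M]\big)\right].
$$
The second term pays for values outside $[-M,M]$, which a polynomial may take on rare inputs.

\subsection{Planning}
Choose an orthonormal basis $\phi_0=1,\phi_1,\dots,\phi_{|\Omega|-1}$ of $L^2(\Omega,q)$. The products $\phi_j(\omega)=\prod_{i<t}\phi_{j_i}(\omega_i)$, indexed by $j \in \{0,\dots,|\Omega|-1\}^{t-1}$, form an orthonormal basis of $L^2(\Omega^{t-1},q^{t-1})$. Let $|j|$ be the number of non-zero entries of $j$. A \emph{polynomial of degree at most $k$} is a linear combination of the $\phi_j$ with $|j| \leq k$. We set
$$
k := \left\lceil \frac{\ln(4n^2LM)}{1-\rho} \right\rceil, \qquad \text{so that} \qquad \rho^k \leq \frac{1}{4n^2LM}.
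$$
The following is the structural result behind our algorithm.

\begin{lemma}
\label{lem:degree}
There are polynomials $p^*_1,\dots,p^*_n$ of degree at most $k$ with $\E[(p^*_t)^2] \leq M^2$ for all $t$ and $F(p^*) \leq \opt+\Lambda/(2n)$.
\end{lemma}

\begin{proof}
Given $\omega$, form $\omega'$ by independently keeping each coordinate with probability $\rho$ and otherwise resampling it from $q$. The noise operator is $(T_\rho f)(\omega)=\E[f(\omega') \mid \omega]$. It satisfies $T_\rho\phi_j=\rho^{|j|}\phi_j$.

Let $c$ be an optimal policy with outcome $x$, and put $\bar c_t=T_\rho c_t$. Then $\bar c_t$ depends only on $\omega_{<t}$ and takes values in $[-M,M]$. Given $\omega$, the variables $\omega'_t$ and $\omega'_{<t}$ are independent. Hence
$$
(T_\rho x_t)(\omega) = (T_\rho\alpha)(\omega_t)\,\bar c_t(\omega_{<t})+(T_\rho\beta)(\omega_t) = h_\rho(\bar c_t(\omega_{<t}),\omega_t) = x^{\bar c}_t(\omega).
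$$
Since $\omega' \sim q^n$, Jensen's inequality gives $F(\bar c)=\E\|A\,T_\rho x\| \leq \E\|Ax\|=\opt$.

Write $c_t=\sum_j\hat c_{t,j}\phi_j$, so that $\sum_j\hat c_{t,j}^2 \leq M^2$. Define $p^*_t=\sum_{|j| \leq k}\rho^{|j|}\hat c_{t,j}\phi_j$. By Parseval's identity, $\E[(p^*_t)^2] \leq M^2$ and
$$
\E|p^*_t-\bar c_t| \leq \Big(\sum_{|j|>k}\rho^{2|j|}\hat c_{t,j}^2\Big)^{1/2} \leq \rho^kM .
$$
Changing the value of $p_t$ by an amount $d$ changes each of the two terms inside the expectation defining $F$ by at most $\Lambda L|d|$. We conclude that $F(p^*) \leq F(\bar c)+2\Lambda Ln\rho^kM \leq \opt+\Lambda/(2n)$.
\end{proof}

A sequence of $n$ polynomials of degree at most $k$ is described by its vector of coefficients $w=(w_{t,j}) \in \R^D$, where $D \leq n(3n)^k$. Both $p_t$ and $x^p$ are affine in $w$, so $F$ is a convex function of $w$. We minimize it by the standard stochastic subgradient method, see e.g.~\cite{nemirovski}.

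\paragraph{Plan($A$):}
\begin{enumerate}
\item Set $R=M\sqrt n$, $G=2\Lambda L\sqrt D$, $N=\lceil16L^2M^2n^3D\rceil$ and $\eta=R/(G\sqrt N)$. Let $w^{(1)}=0 \in \R^D$.
\item For $i=1,\dots,N$:
\begin{enumerate}
\item Let $p$ be the polynomials with coefficients $w^{(i)}$. Draw $\omega \sim q^n$ and obtain a subgradient $\theta$ of the norm at $Ax^p(\omega)$.
\item For each $t$, let $s_t$ be $1$ if $p_t(\omega_{<t})>M$, be $-1$ if $p_t(\omega_{<t})<-M$, and be $0$ otherwise.
\item Let $g_{t,j}=\big(\langle\theta,a_t\rangle\alpha_\rho(\omega_t)+\Lambda Ls_t\big)\phi_j(\omega)$ and set $w^{(i+1)}=w^{(i)}-\eta g$.
\end{enumerate}
\item \textbf{Return} the polynomials with coefficients $\frac1N\sum_{i=1}^Nw^{(i)}$.
\end{enumerate}

\paragraph{Correctness.}
We show that the returned polynomials $p$ satisfy
\begin{equation}
\label{eq:plan}
\E F(p) \leq \opt+\Lambda/n .
\end{equation}
Given $w^{(i)}$, the expectation of $g$ is a subgradient of $F$ at $w^{(i)}$. A subgradient of a norm has dual norm at most $1$, so $|\langle\theta,a_t\rangle| \leq \Lambda$ and $|g_{t,j}| \leq 2\Lambda L|\phi_j(\omega)|$. As $\E\phi_j^2=1$, we get $\E\|g\|_2^2 \leq G^2$.

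Let $w^*$ be the coefficients of the polynomials in Lemma~\ref{lem:degree}, so $\|w^*\|_2 \leq R$. Expanding the square and using the subgradient inequality,
$$
\E\|w^{(i+1)}-w^*\|_2^2 \leq \E\|w^{(i)}-w^*\|_2^2-2\eta\big(\E F(w^{(i)})-F(w^*)\big)+\eta^2G^2 .
$$
Summing over $i$ and using convexity of $F$,
$$
\E F(p)-F(w^*) \leq \frac{R^2+N\eta^2G^2}{2\eta N} = \frac{RG}{\sqrt N} \leq \frac{\Lambda}{2n}.
$$
Together with Lemma~\ref{lem:degree}, this proves~\eqref{eq:plan}.

\paragraph{Running Time.}
An iteration uses one oracle call and $O(nD+mn)$ arithmetic operations. There are $N=O(L^2M^2n^3D)$ iterations. Since $LM \leq e^k$ and $D \leq n(3n)^k$, the total time is $m \cdot n^{O(k)}$.

\subsection{Rounding}
The cost $F$ only describes the polynomials on independent random inputs, whereas the actual rounding errors depend on each other. To bridge this gap, we evaluate the polynomials on \emph{distributions} over $\Omega$.

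For distributions $r_1,\dots,r_t$ on $\Omega$, let $p_t(r_{<t})$ be the expectation of $p_t(\omega_{<t})$ when the $\omega_i \sim r_i$ are independent. It is computed by replacing each factor $\phi_{j_i}(\omega_i)$ by its mean under $r_i$. Similarly, let $h_\rho(c,r_t)=\E_{\omega_t \sim r_t}h_\rho(c,\omega_t)$.

A \emph{rule} takes a step $t$ and a number $c \in [-M,M]$, and uses fresh randomness to produce a distribution $r$ on $\Omega$ with $\E r=q$. The rule is where we arrange for the output to have the desired form.

\paragraph{Round($p$):}
For $t=1,\dots,n$:
\begin{enumerate}
\item Let $c_t$ be the point of $[-M,M]$ nearest to $p_t(r_{<t})$.
\item Apply the rule to $t$ and $c_t$ to obtain $r_t$.
\item \textbf{Output} $x_t=h_\rho(c_t,r_t)$.
\end{enumerate}
Our rules take constant time, so \textbf{Round} takes $O(nD)$ time in total.

\begin{lemma}
\label{lem:round}
For every $p$ and every rule, the output of \textbf{Round}($p$) satisfies $\E\|Ax\| \leq F(p)$.
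\end{lemma}

\begin{proof}
After the procedure has finished, draw $\omega_t \sim r_t$ for all $t$, independently given $r=(r_1,\dots,r_n)$. We have $\E[r_t \mid r_{<t}]=q$. Taking conditional expectations for $t=n,\dots,1$ therefore gives
$$
\Pr[\omega=v]=\E\prod_{t=1}^nr_t(v_t)=\prod_{t=1}^nq(v_t) \qquad \text{for all } v \in \Omega^n .
$$
That is, $\omega \sim q^n$.

Let $\tilde x=\E[x^p(\omega) \mid r]$. By conditional independence, $\tilde x_t=h_\rho(p_t(r_{<t}),r_t)$. The distance to an interval is a convex function, so
$$
|x_t-\tilde x_t| \leq L\cdot\dist\big(p_t(r_{<t}),[-M,M]\big) \leq L\cdot\E\big[\dist\big(p_t(\omega_{<t}),[-M,M]\big) \mid r\big].
$$
Also $\|A\tilde x\| \leq \E[\|Ax^p(\omega)\| \mid r]$. Inserting both bounds in $\|Ax\| \leq \|A\tilde x\|+\Lambda\sum_t|x_t-\tilde x_t|$ and taking expectations completes the proof.
\end{proof}

Combining Lemma~\ref{lem:round} with~\eqref{eq:plan}, we have shown:

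\begin{lemma}
\label{lem:template}
For every template, every $\rho \in (0,1)$ and every rule, running \textbf{Plan} followed by \textbf{Round} takes $m \cdot n^{O(k)}$ time and outputs a vector $x$ with $\E\|Ax\| \leq \opt+\Lambda/n$.
\end{lemma}

\subsection{The Final Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $q$ be uniform on $\Omega=\{-1,+1\}$ and set
$$
M=(1+\eps)U, \qquad h(c,\omega)=c+(1+\eps)\omega, \qquad \rho=1/(1+\eps).
$$
The policies are exactly the strategies with control $U$ scaled by $1+\eps$, so $\opt=(1+\eps)\val_U(A)$. Moreover $h_\rho(c,\omega)=c+\omega$, $L=1$ and $k=O(\eps^{-1}\lg(nU))$.

The rule is as follows. Given $t$ and $c$, round $y_t+c$ up or down to an integer $z_t$, choosing the probabilities such that $\E z_t=y_t+c$. The difference $e=z_t-y_t-c$ lies in $(-1,1)$ and has mean zero. Return the distribution $r$ on $\{-1,+1\}$ with mean $e$. Then $\E r=q$, and the output of \textbf{Round} is $x_t=c+e=z_t-y_t$.

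The rule uses $y_t$ only in step $t$, so the algorithm is online. The bounds on $z_t$ follow from $|c| \leq M$. The error and the running time follow from Lemma~\ref{lem:template}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Theorem~\ref{thm:strategy} with $\Delta=1/6$ gives $\val_{7/5}(A) \leq \frac{144}{5}\tau(A)$. Apply Theorem~\ref{thm:algo} with $U=7/5$, $\eps=1/14$ and $y=(1/2,\dots,1/2)$. Then $M=3/2$, so $z_t \in \{-1,0,1,2\}$ and $x=2(z-y)$ lies in $\{-3,-1,+1,+3\}^n$. Using~\eqref{eq:lambda} and $n \geq 2$,
\[
\E\|Ax\| \leq 2\cdot\tfrac{15}{14}\cdot\tfrac{144}{5}\,\tau(A)+2\tau(A) \leq 64\,\tau(A). \qedhere
\]
\end{proof}

When $y$ is known in advance, the error of each run can be evaluated. By Markov's inequality, the best of $\ell$ independent runs is within twice the stated expectation bound with probability at least $1-2^{-\ell}$.

\section{Coefficients Close to Signs}
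\label{sec:near}
We now use a different template to keep all coefficients inside $[-1,1]$ and close to its endpoints.

\begin{customthm}{\ref{thm:near}}
For $\delta \in (0,1]$, there is an $m \cdot n^{O(\delta^{-1}\lg(n/\delta))}$ time algorithm that, for any matrix and any norm, computes $x \in \R^n$ with $1-\delta \leq |x_t| \leq 1$ for every $t$ and $\E\|Ax\| \leq 42\,\tau(A)/\delta^3$.
\end{customthm}

The value $c_t$ is the conditional mean of the output $x_t$, so we are now forced to take $M=1$. At the same time, a policy must be able to imitate a strategy with much larger steps. We achieve both by taking the large steps only with small probability.

\paragraph{The Template.}
Put $B=1/\delta$, $\kappa=\delta/4$ and $\mu=(1-\kappa)/(2B)$. Then $2\mu \leq \min\{\delta,3/4\}$. Let $\Omega=\{-1,0,+1\}$ with $q(\pm1)=\mu$ and $q(0)=1-2\mu$, and set
$$
M=1, \qquad h(c,\omega)=(\kappa+B|\omega|)c+B\omega, \qquad \rho=1-\kappa .
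$$
This is a template because $\kappa+2\mu B=1$ and $\E_q\omega=0$. We have $L \leq 1+B$, so $k=O(\delta^{-1}\lg(n/\delta))$.

\paragraph{Bounding the Optimum.}
Let $U=1+\kappa/B=1+\delta^2/4$ and let $u$ be a strategy attaining $\wval_U(A)$. Extend each $u_t$ multilinearly to $[-1,1]^{t-1}$. For $\xi \in [-1,1]^n$, the vector $u(\xi)+\xi$ is the expectation of $u(\xi')+\xi'$, where $\xi'$ consists of independent signs with means $\xi_1,\dots,\xi_n$. Thus $|u_t| \leq U$ and $\|A(u(\xi)+\xi)\| \leq \wval_U(A)$ hold on all of $[-1,1]^n$.

Given $\omega \in \Omega^n$, define for $t=1,\dots,n$
$$
c_t=u_t(\xi_{<t})/U, \qquad \xi_t=\begin{cases}\omega_t & \text{if } \omega_t \neq 0,\\ -c_t & \text{if } \omega_t=0.\end{cases}
$$
Then $c_t \in [-1,1]$ depends only on $\omega_{<t}$, so $c$ is a policy. Using $BU=B+\kappa$, we find in both cases that $h(c_t,\omega_t)=B(u_t(\xi_{<t})+\xi_t)$. Hence $\opt \leq B\wval_U(A)$.

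For $\Delta=\delta^2/9$ we have $1-\Delta \geq 8/9$ and $(1+\Delta)/(1-\Delta) \leq U$. Theorem~\ref{thm:strategy} now gives
\begin{equation}
\label{eq:optnear}
\opt \leq \frac{81}{2}\cdot\frac{\tau(A)}{\delta^3}.
\end{equation}

\paragraph{The Rule.}
If $|c|>1-2\mu$, return $r=q$. The output is then $h_\rho(c,q)=c$, whose absolute value lies in $[1-\delta,1]$.

Suppose instead that $|c| \leq 1-2\mu$. Draw an auxiliary $\omega \sim q$. If $\omega \neq 0$, let $\sigma=\omega$. If $\omega=0$, let $\sigma$ be a random sign with mean $c/(1-2\mu)$. Return the conditional distribution $r$ of $\omega$ given $\sigma$. Then $\E r=q$, and the output is $\E[h_\rho(c,\omega) \mid \sigma]$.

To compute this output, let $\gamma=\rho(1-\kappa)$. We have $\E\sigma=c$ and $\E h_\rho(c,\omega)=c$, and also
$$
\E[\sigma h_\rho(c,\omega)] = \rho\,(2\mu B+\kappa c^2)+(1-\rho)c^2 = \gamma+(1-\gamma)c^2 .
$$
Both values of $\sigma$ have positive probability, so a function of $\sigma$ is determined by its mean and the mean of its product with $\sigma$. Comparing these two quantities shows that
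$$
\E[h_\rho(c,\omega) \mid \sigma] = \gamma\sigma+(1-\gamma)c .
$$
Its absolute value lies in $[2\gamma-1,1]$. Since $\gamma=(1-\delta/4)^2 \geq 1-\delta/2$, this interval is contained in $[1-\delta,1]$.

Every coordinate of the output thus has the required form. Lemma~\ref{lem:template} gives the running time, and together with~\eqref{eq:optnear} and~\eqref{eq:lambda} it gives
$$
\E\|Ax\| \leq \frac{81}{2}\cdot\frac{\tau(A)}{\delta^3}+\tau(A) \leq \frac{42\,\tau(A)}{\delta^3}.
$$
Theorem~\ref{thm:near} follows.

\begin{thebibliography}{99}

\bibitem{akbas}
E.~Akbas and S.~Sra.
\newblock Tighter bounds on Koml\'os discrepancy: existence and algorithmic results.
\newblock arXiv:2609.27172, 2026.

\bibitem{babai}
L.~Babai.
\newblock On Lov\'asz' lattice reduction and the nearest lattice point problem.
\newblock {\em Combinatorica}, 6(1):1--13, 1986.

\bibitem{bampou}
D.~Bampou and D.~Kuhn.
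\newblock Scenario-free stochastic programming with polynomial decision rules.
\newblock In {\em IEEE Conference on Decision and Control}, 2011.

\bibitem{banas}
W.~Banaszczyk.
\newblock Balancing vectors and Gaussian measures of $n$-dimensional convex bodies.
\newblock {\em Random Structures \& Algorithms}, 12(4):351--360, 1998.

\bibitem{bansal}
N.~Bansal.
\newblock Constructive algorithms for discrepancy minimization.
\newblock In {\em FOCS}, 2010.

\bibitem{gswalk}
N.~Bansal, D.~Dadush, S.~Garg, and S.~Lovett.
\newblock The Gram--Schmidt walk: a cure for the Banaszczyk blues.
\newblock In {\em STOC}, 2018.

\bibitem{charikar}
M.~Charikar, A.~Newman, and A.~Nikolov.
\newblock Tight hardness results for minimizing discrepancy.
\newblock In {\em SODA}, 2011.

\bibitem{anynorm}
D.~Dadush, A.~Nikolov, K.~Talwar, and N.~Tomczak-Jaegermann.
\newblock Balancing vectors in any norm.
\newblock In {\em FOCS}, 2018.

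\bibitem{ercan}
E.~Ercan.
\newblock Vector balancing in convex order.
\newblock arXiv:2609.38228, 2026.

\bibitem{complex}
N.~Guillen and V.~A. Kobzar.
\newblock The Koml\'os conjecture for complex discrepancy.
\newblock arXiv:2609.15071, 2026.

\bibitem{gflalgo}
S.~Guo, E.~X. Fang, and J.~Lu.
\newblock Vector balancing in polynomial time.
\newblock arXiv:2609.23540, 2026.

\bibitem{gfl}
S.~Guo, E.~X. Fang, and J.~Lu.
\newblock Vector balancing via directional total variation.
\newblock arXiv:2609.11189, 2026.

\bibitem{kkms}
A.~T. Kalai, A.~R. Klivans, Y.~Mansour, and R.~A. Servedio.
\newblock Agnostically learning halfspaces.
\newblock {\em SIAM Journal on Computing}, 37(6):1777--1805, 2008.

\bibitem{kl}
S.~R. Karingula and S.~Lovett.
\newblock An elementary proof of the Koml\'os conjecture.
\newblock arXiv:2609.20979, 2026.

\bibitem{klein}
P.~Klein.
\newblock Finding the closest lattice vector when it's unusually close.
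\newblock In {\em SODA}, 2000.

\bibitem{larsen}
K.~G. Larsen.
\newblock Constructive discrepancy minimization with hereditary L2 guarantees.
\newblock arXiv:1711.02860, 2017.

\bibitem{lovasz}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi.
\newblock Discrepancy of set-systems and matrices.
\newblock {\em European Journal of Combinatorics}, 7(2):151--160, 1986.

\bibitem{nemirovski}
A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro.
\newblock Robust stochastic approximation approach to stochastic programming.
\newblock {\em SIAM Journal on Optimization}, 19(4):1574--1609, 2009.

\bibitem{odonnell}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem{smirnov}
G.~Smirnov and R.~Vershynin.
\newblock Discrepancy and Fisher information.
\newblock arXiv:2605.13107, 2026.

\end{thebibliography}

\end{document}
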